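\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist[enumerate]{label=(\arabic*),leftmargin=2.2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\Rand}{\operatorname{Rand}}
\newcommand{\Stab}{\operatorname{Stab}}
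\DeclareMathOperator*{\maj}{maj}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\EBM}{E^{\B}_{M}}
\newcommand{\EBN}{E^{\B}_{N}}

\title[Equivalence of random generics and the ground model]
{Equivalence of random generics determines the reals of the ground model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\EBM$ be equivalence of random generics over a countable transitive model $M$. Chen proved that Borel homomorphisms from positive-measure restrictions of $\EBM$ to essentially free relations are measure-trivial. We remove the hypothesis on the target. If $f$ is such a homomorphism into the orbit relation of an arbitrary Borel action of a countable group, then either $f$ is measure-trivial, or for almost every $x$ the stabilizer of $f(x)$ computes every real of $M[x]$.

We also determine, up to null sets, all Borel homomorphisms from $\EBM$ to $\EBN$ and to Turing equivalence. It follows that $\EBM$ is Borel reducible to $\EBN$ exactly when the reals of $M$ are those of $N$ or of a random extension of $N$. Moreover, no equivalence of generics is weakly universal. The proofs use majority-vote error correction along two commuting profinite actions with spectral gap.
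\end{abstract}

\maketitle

\section{Introduction}

The letters $M$ and $N$ always denote countable transitive models of ZFC, or of a finite fragment strong enough for the standard facts about forcing quoted below. Reals are elements of $2^\omega$, the set of reals of $M$ is $\R^M$, and $\mu$ is the fair-coin measure. Smythe~\cite{Smythe} attached to each forcing notion $\mathbb P\in M$ a countable Borel equivalence relation $\equiv^{\mathbb P}_M$, in which two generic filters are equivalent when they generate the same extension. This relation is now known to be hyperfinite for Prikry forcing~\cite{CS}, for Sacks, Miller and Laver forcing~\cite{DeBondt}, and for Cohen forcing~\cite{SmytheCohen}.

Random forcing $\B$ behaves differently. Its relation can be presented on the conull Borel set $\Rand(M)$ of reals random over $M$, by
\[
 x\mathrel{\EBM}y\quad\Longleftrightarrow\quad M[x]=M[y].
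\]
Smythe showed that $\EBM$ is not amenable and not treeable, and he obtained partial results on whether it is essentially free and whether it is universal. Chen~\cite{Chen} settled the first problem in a strong form. Call a Borel homomorphism from $E\restr A$ to $F$ \emph{trivial} if it sends almost all of $A$ into one $F$-class, and call $E\restr A$ \emph{$F$-ergodic} if it has only trivial Borel homomorphisms to $F$. Using a consequence of Popa's cocycle superrigidity due to Thomas~\cite{Thomas}, Chen proved that $\EBM\restr A$ is $F$-ergodic whenever $\mu(A)>0$ and $F$ is Borel reducible to a free action of a countable group.

By the Feldman--Moore theorem~\cite{FM}, every countable Borel equivalence relation is the orbit relation $E^Y_G$ of a Borel action of a countable group. Our main theorem applies to all such actions. For $y\in Y$ and a tuple $\bar g\in G^r$, let $\Stab(y;\bar g)$ be the set of words $w$ in the free group of rank $r$ with $w(\bar g)y=y$. Put
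\[
 \cS(y)=\{v\in2^\omega: v\leq_T\Stab(y;\bar g)\text{ for some finite tuple }\bar g\}.
\]
This countable set consists of the reals computable from the stabilizer of $y$ in some finitely generated subgroup.

\begin{theorem}\label{thm:main}
Let $A\subseteq\Rand(M)$ be Borel with $\mu(A)>0$, let a countable group $G$ act in a Borel way on a standard Borel space $Y$, and let $f$ be a Borel homomorphism from $\EBM\restr A$ to $E^Y_G$. Then either $f$ is trivial, or
\[
 \R^{M[x]}\subseteq\cS(f(x))\qquad\text{for almost every }x\in A.
\]
\end{theorem}

The inclusion is optimal: it is an equality for the identity map and the natural action inducing $\EBM$ (Remark~\ref{rem:sharp}). A countable-to-one Borel homomorphism is called a \emph{weak Borel reduction}.

\begin{corollary}\label{cor:simple}
Let $A\subseteq\Rand(M)$ be Borel with $\mu(A)>0$, and let $F$ be a countable Borel equivalence relation.
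\begin{enumerate}
\item Every Borel homomorphism from $\EBM\restr A$ to $F$ is trivial or is countable-to-one on a conull subset of $A$. Thus $\EBM\restr A$ is $F$-ergodic if and only if none of its conull restrictions is weakly Borel reducible to $F$.
\item If $F$ is Borel reducible to the orbit relation of a Borel action of a countable group with only countably many distinct stabilizers, then $\EBM\restr A$ is $F$-ergodic.
\end{enumerate}
\end{corollary}

Chen's theorem is the case of (2) in which all stabilizers are trivial. Our proof does not use cocycle superrigidity.

For two natural targets we can list all the homomorphisms. The first is equivalence of random generics over another model.

\begin{theorem}\label{thm:models}
Let $A\subseteq\Rand(M)$ be Borel with $\mu(A)>0$. Let $\mathcal E(N)$ consist of $N$ and the models $N[r]$ with $r\in\Rand(N)$.
\begin{enumerate}
\item If $f$ is a nontrivial Borel homomorphism from $\EBM\restr A$ to $\EBN$, then there is $N'\in\mathcal E(N)$ with $\R^M\subseteq N'$ such that $N[f(x)]=N'[x]$ for almost every $x\in A$. Every $N'\in\mathcal E(N)$ with $\R^M\subseteq N'$ arises in this way.
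\item $\EBM\restr A$ is Borel reducible to $\EBN$ if and only if $\R^M=\R^{N'}$ for some $N'\in\mathcal E(N)$.
\end{enumerate}
In particular, $\EBM$ and $\EBN$ are Borel bireducible if and only if $\R^M=\R^N$.
\end{theorem}

The second target is Turing equivalence. Here the answer involves Miller's continuous degrees~\cite{Miller}, which are the degrees of points $\xi\in[0,1]^\omega$. For all but countably many reals $x$ there is a real $x\vee\xi$ of least Turing degree among those computing both $x$ and a name for $\xi$; see Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:turing}
Let $A\subseteq2^\omega$ be Borel with $\mu(A)>0$, and let $f$ be a nontrivial Borel homomorphism from ${\equiv_T}\restr A$ to $\equiv_T$. Then there is $\xi\in[0,1]^\omega$ such that
\[
 f(x)\equiv_T x\vee\xi\qquad\text{for almost every }x\in A.
\]
The continuous degree of $\xi$ is unique, and every continuous degree occurs. The same holds for nontrivial Borel homomorphisms from $\EBM\restr A$ to $\equiv_T$, where $A\subseteq\Rand(M)$, except that the degrees which occur are exactly those computing every real of $M$.
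\end{theorem}

This is a counterpart of Martin's conjecture for Lebesgue measure. The closest earlier result is Steifer's recent proof that Turing equivalence is not universal~\cite{Steifer}. He shows that if $f$ is a \emph{countable-to-one} Turing-invariant Borel map, then $f(z\oplus x)$ computes $z$ for a set of $x$ of measure greater than $7/8$ \cite[Lemma~3.1]{Steifer}. His decoder corrects errors by majority votes, as ours does. It obtains its instructions from a tagged value of $f$, and this is where he needs $f$ to be countable-to-one. Our decoder obtains them from a finite quotient of the domain. It therefore needs no injectivity, and it can be run with a stabilizer as its only oracle.

The argument runs as follows. For each real $z$ we let a product of two free groups act on a profinite group by left and right translation, with $z$ coded in the kernel of the action. A homomorphism $f$ lets us pass from $f(b)$ to $f(sb)$, for a generator $s$, by a finite table of instructions which errs with small probability. Each factor has spectral gap and commutes with the other, so it can be used to correct the errors made along the other. In this way $z$ can be read from the stabilizer of $f(b)$. Taking $z$ to code one half of the random real and exchanging the two halves, as Chen does, gives Theorem~\ref{thm:main}. For Theorems~\ref{thm:models} and~\ref{thm:turing}, the same method shows that $f(x)$ computes a rough approximation to the joint law of $x$ and $f(x)$. A contraction turns all these approximations into a single canonical one, which yields $\xi$.

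Error correction by majority goes back to von Neumann~\cite{vN}. The use of a commuting action with spectral gap is modeled on Popa~\cite{Popa}, and the use of finite quotients and translation actions on~\cite{Ioana,GIT}. That a uniformly invariant function can be made to reveal its argument is an idea of Bard~\cite{Bard}.

The general form of Theorem~\ref{thm:main} also shows that $\equiv^{\mathbb P}_M$ is never universal, even for weak Borel reductions, whatever the forcing $\mathbb P\in M$; see Corollary~\ref{cor:universal}.

\section{Preliminaries}\label{sec:prelim}

We write $x\oplus y$ for the interleaving of two reals, and say that $y$ \emph{enumerates} a set $Z$ if $Z$ is computably enumerable (c.e.) in $y$. A Turing-invariant Borel set is closed under finite changes, so it is null or conull. We call this the zero--one law.

An \emph{ideal} is a nonempty countable set of reals closed under $\oplus$ and closed downward under $\leq_T$. Let $\cI[x]$ be the ideal generated by $\cI$ and $x$, and define a countable Borel equivalence relation on $2^\omega$ by
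\[
 x\equiv_{\cI}y\quad\Longleftrightarrow\quad\cI[x]=\cI[y].
\]
It contains $\equiv_T$, and equals $\equiv_T$ when $\cI$ is the ideal of computable reals.

\begin{lemma}\label{lem:reading}
If $x\in\Rand(M)$, then $\R^{M[x]}=\R^M[x]$. Hence $\EBM$ is the restriction of $\equiv_{\R^M}$ to $\Rand(M)$, and it depends only on $\R^M$.
\end{lemma}

\begin{proof}
A real of $M[x]$ has the form $h(x)$ for a Borel function $h$ coded in $M$. By Lusin's theorem in $M$ and genericity, $x$ lies in a closed set coded in $M$ on which $h$ is continuous. A code $p\in M$ for this continuous restriction satisfies $h(x)\leq_T x\oplus p$. The other inclusion is clear.
\end{proof}

\begin{lemma}\label{lem:extend}
If $A$ is a nonempty Borel set, then every Borel homomorphism from ${\equiv_{\cI}}\restr A$ to an equivalence relation $F$ extends to a Borel homomorphism from $\equiv_{\cI}$ to $F$.
\end{lemma}

\begin{proof}
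By the Lusin--Novikov theorem~\cite[18.10]{Kechris}, the saturation of $A$ is Borel and has a Borel retraction onto $A$ preserving classes. Compose with this retraction, and use a constant value off the saturation.
\end{proof}

The next lemma is Chen's symmetrization argument~\cite[Lemma~2.3]{Chen}.

\begin{lemma}\label{lem:sections}
Let $f$ be a nontrivial Borel homomorphism from $\equiv_T$ to a countable Borel equivalence relation $F$. For almost every $a$, all fibers of the map $u\mapsto f(a\oplus u)$ are null.
\end{lemma}

\begin{proof}
Let $D$ be the set of $a$ such that $f(a\oplus u)\mathrel Ff(a\oplus v)$ for almost all $(u,v)$. It is Borel and Turing invariant. If it were conull, then almost every $(a,u,a',u')$ would satisfy
\[
 f(a\oplus u)\mathrel Ff(a\oplus a')\mathrel Ff(a'\oplus a)\mathrel Ff(a'\oplus u'),
\]
and $f$ would be trivial. So $D$ is null. If $u\mapsto f(a\oplus u)$ has a non-null fiber, then the preimage of the corresponding $F$-class is conull by the zero--one law, and $a\in D$.
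\end{proof}

A \emph{name} for $\xi\in[0,1]^\omega$ is a real coding, for all $n$ and $k$, a rational within $2^{-k}$ of $\xi_n$. A real computes a name for $\xi$ if and only if it enumerates
\[
 \{(n,r)\in\omega\times\Q:r<\xi_n\}\oplus\{(n,r)\in\omega\times\Q:r>\xi_n\}.
\]
We say that $\xi$ \emph{computes} a real if all its names do. Two points have the same \emph{continuous degree} if every name for either computes a name for the other. Let $0.x$ be the number with binary expansion $x$, and put
\[
 x\vee\xi=x\oplus\{(n,r)\in\omega\times\Q:r<\xi_n+0.x\}.
\]
This real computes $x$ and a name for $\xi$. For all but countably many $x$ the numbers $\xi_n+0.x$ are all irrational, and then $x\vee\xi$ is computable from $x$ and any name for $\xi$. This is an instance of the almost totality of continuous degrees~\cite{Miller,AIMS}.

We shall quote four results.

\begin{theorem}[de Leeuw--Moore--Shannon--Shapiro~\cite{DMSS}]\label{thm:DMSS}
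If $p\oplus x$ enumerates $Z$ for a non-null set of $x$, then $p$ enumerates $Z$. Consequently, a real which belongs to $\cI[x]$ for a non-null set of $x$ belongs to $\cI$.
\end{theorem}

\begin{theorem}[Ershov--Jaikin-Zapirain~\cite{EJ}]\label{thm:EJ}
If $R$ is a finitely generated associative ring with unit, then the group $\EL_3(R)$ generated by the elementary $3\times3$ matrices over $R$ has property $\mathrm{(T)}$.
\end{theorem}

\begin{theorem}[Andrews--Igusa--Miller--Soskova~\cite{AIMS}]\label{thm:AIMS}
Let $Z\subseteq\omega$, let $W\subseteq2^{<\omega}$ be enumeration reducible to $Z$, and let $\mathcal P$ be the set of reals with no initial segment in $W$. Suppose that $\mathcal P$ is nonempty and that all its members enumerate $Z$. Then there is $\xi\in[0,1]^\omega$ such that a real enumerates $Z$ if and only if it computes a name for $\xi$.
\end{theorem}

In the terminology of~\cite{AIMS}, codable sets have continuous degree.

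\begin{theorem}[Folklore; see~\cite{KL}]\label{thm:KL}
If $y\in\Rand(N)$ and $c$ is a real of $N[y]$, then $N[c]\in\mathcal E(N)$.
\end{theorem}

\section{A family of profinite actions}\label{sec:actions}

Put
\[
 K_n=\SL_{3n}(\F_2),\qquad K=\prod_{n\geq1}K_n.
\]
We write $\mu$ also for Haar measure on $K$, and $b\restr m$ for the image of $b\in K$ in $K_{\leq m}=\prod_{n\leq m}K_n$. Read a point of $K$ as a mixed-radix expansion of a number in $[0,1]$, and a point of $2^\omega$ as a binary expansion. The two expansions of an irrational number compute one another. The remaining points are computable, and form a countably infinite set on each side. So there is a measure-preserving Borel bijection $K\to2^\omega$ which preserves Turing degrees. We use it to identify $K$ with $2^\omega$ in statements about measure and degrees.

Let $R=\F_2\langle\sigma,\tau\rangle$ be the free associative algebra on two generators. Map $R$ to the ring of $n\times n$ matrices over $\F_2$, with rows and columns indexed by $0,\dots,n-1$, by sending $\sigma$ to the shift $e_j\mapsto e_{j+1}$, $e_{n-1}\mapsto0$, and $\tau$ to its transpose. The element $\sigma^i(1-\sigma\tau)\tau^j$ goes to the $(i,j)$ matrix unit if $i,j<n$, and to $0$ otherwise. So the map is onto, and it induces a surjection $\EL_3(R)\to K_n$; such quotients were used by Kassabov~\cite{Kassabov} to construct expanders. The groups $K_n$ are simple, nonabelian and pairwise nonisomorphic. By Goursat's lemma, $\EL_3(R)$ therefore has dense image in $K$.

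Write $E_{jk}(r)$ for the elementary matrices. For distinct $j,k,l$ we have
\[
 E_{jk}(r+r')=E_{jk}(r)E_{jk}(r'),\qquad E_{jk}(rr')=[E_{jl}(r),E_{lk}(r')].
\]
Hence each $E_{jk}(r)$ can be written effectively as a word in the eighteen involutions $E_{jk}(1)$, $E_{jk}(\sigma)$, $E_{jk}(\tau)$. Let $\Delta$ be the free group on these eighteen letters and one further letter $c$. For a real $z$, define $\pi_z\colon\Delta\to K$ by sending the eighteen letters to their images in $K$, and $c$ to
\[
 \Bigl(E_{23}\bigl(\operatorname{diag}(z(0),\dots,z(n-1))\bigr)\Bigr)_{n\geq1}.
\]
Let $\Gamma=\Delta\times\Delta$, with factors $\Gamma_0=\Delta\times1$ and $\Gamma_1=1\times\Delta$. The \emph{$z$-action} of $\Gamma$ on $K$ is
\[
 (g,h)b=\pi_z(g)\,b\,\pi_z(h)^{-1}.
\]
It preserves $\mu$, it is computable from $z$, and it descends to each $K_{\leq m}$.

For a finite nonempty list $U$, repetitions allowed, $\Pr_{t\in U}[\,\cdot\,]$ denotes the proportion of entries with a given property.

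\begin{lemma}\label{lem:gap}
There is a computable sequence of finite lists $U_k$ of elements of $\Gamma_{k\bmod2}$, with $U_0=(1)$, such that for every $z$-action, every Borel $D\subseteq K$ and every $\eta>0$,
\begin{equation}\label{eq:cheb}
 \mu\Bigl\{b:\Bigl|\Pr_{t\in U_k}[tb\in D]-\mu(D)\Bigr|\geq\eta\Bigr\}\leq4^{-k}\mu(D)/\eta^2.
\end{equation}
Consequently, for any sequence of Borel sets $D_k\subseteq K$,
\begin{equation}\label{eq:BC}
 \Pr_{t\in U_k}[tb\in D_k]-\mu(D_k)\longrightarrow0\quad\text{for almost every }b.
\end{equation}
\end{lemma}

\begin{proof}
By density, neither the left nor the right translation action of $\EL_3(R)$ has a nonzero invariant vector in the space $L^2_0(K)$ of mean-zero functions. Let $S$ list the eighteen involutions and the identity. By Theorem~\ref{thm:EJ}, averaging over $S$ has norm less than $1$ on $L^2_0(K)$ for both actions. Choose $\ell$ so that the $\ell$th powers of both operators have norm at most $1/2$. Let $U_k$ list all products of $\ell k$ entries of $S$, regarded as elements of $\Gamma_{k\bmod2}$. Averaging over $U_k$ has norm at most $2^{-k}$, so Chebyshev's inequality gives~\eqref{eq:cheb}. The Borel--Cantelli lemma then gives~\eqref{eq:BC}.
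\end{proof}

Let $w_i\in\Gamma_0$ be the commutator of a word for $E_{12}(\sigma^i(1-\sigma\tau)\tau^i)$ with $c$, and let $H_i\leq\Gamma_0$ be its normal closure. The sets $H_i$ are uniformly c.e.\ and do not depend on $z$.

\begin{lemma}\label{lem:coding}
Let $f$ be a Borel map from $K$ to a standard Borel space, all of whose fibers are null. For the $z$-action, put $d(\gamma)=\mu\{b:f(\gamma b)\neq f(b)\}$.
\begin{enumerate}
\item If $z(i)=0$, then $d(\gamma)=0$ for every $\gamma\in H_i$.
\item If $z(i)=1$, then $d(\gamma)>3/4$ for some $\gamma\in H_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\Gamma_0$ with $\Delta$. The $n$th coordinate of $\pi_z(w_i)$ is the identity if $n\leq i$. If $n>i$, it is $E_{13}$ of $z(i)$ times the $(i,i)$ matrix unit. This proves (1).

Suppose that $z(i)=1$. The closure of $\pi_z(H_i)$ is normal in $K$, because $\pi_z(\Delta)$ is dense. For $n>i$ it has an element with nontrivial $n$th coordinate, so taking commutators and using simplicity shows that it contains $K_n$. It is therefore open.

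We may assume that $f$ takes values in $2^\omega$. For $g\in K$, the number $\mu\{b:f(gb)\neq f(b)\}$ is the supremum over $L$ of
\[
 \mu\{b:f(gb)\restr L\neq f(b)\restr L\},
\]
and each of these is continuous in $g$, by continuity of translation in $L^2(K)$. So the set of $g$ for which it exceeds $3/4$ is open. That set is conull, by Fubini's theorem and the hypothesis on fibers. Hence it meets the closure of $\pi_z(H_i)$, and so it meets $\pi_z(H_i)$.
\end{proof}

\section{Fault-tolerant networks}\label{sec:networks}

Fix $z$ and the $z$-action. Let $\Sigma$ be the finite set of free generators of $\Gamma_0$ and $\Gamma_1$, together with their inverses. We define \emph{networks} $P$ and their \emph{labels} $|P|\in\Gamma$ by recursion. Given a Borel set $B\subseteq K$ of faulty points, we define at the same time when $P$ \emph{works at} $b\in K$; otherwise $P$ \emph{fails at} $b$.
\begin{enumerate}
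\item The empty network has label $1$ and works everywhere. Each $s\in\Sigma$ is a network with label $s$, and works at $b$ if $b,sb\notin B$.
\item If $P,P'$ are networks, then $P'P$ is a network with label $|P'||P|$. It works at $b$ if $P$ works at $b$ and $P'$ works at $|P|b$.
\item If $P_1,\dots,P_r$ have a common label, then $\maj_iP_i$ is a network with that label. It works at $b$ if more than half of the branches $P_i$ do.
\end{enumerate}
The \emph{reverse} $\overline P$ is obtained by inverting all generators and reversing all products. Its label is $|P|^{-1}$. By induction, $\overline P$ works at $|P|b$ if and only if $P$ works at $b$.

For $t$ in one of the factors, let $[t]$ be the product of generators spelling its reduced word. We define a network $P_\gamma$ with label $\gamma$ for each $\gamma\in\Gamma_0\cup\Gamma_1$. Let $P_1$ be empty. If $s\gamma$ is a reduced word in one factor, let $V$ be whichever of $U_3,U_4$ lies in the other factor, and put
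\[
 P_{s\gamma}=\maj_{t\in V}\ \overline{[t]}\,s\,P_\gamma\,[t].
\]
We also define a network $Q_{k,t}$ with label $t$ for each $t\in U_k$. Let $Q_{0,1}$ be empty, and put
\[
 Q_{k+1,t}=\maj_{u\in U_k}\ \overline{P_u}\,P_t\,Q_{k,u}.
\]
In both definitions the labels are as stated because the factors commute. The two families are computable and do not depend on $z$.

\begin{proposition}\label{prop:tolerance}
For every $0<\delta\leq1/20$ there is $\varepsilon>0$ such that the following hold whenever $\mu(B)<\varepsilon$.
\begin{enumerate}
\item Each $P_\gamma$ fails on a set of measure at most $\delta$.
\item The set
\[
 X=\Bigl\{b:\ \Pr_{t\in U_k}[Q_{k,t}\text{ fails at }b]\leq\delta\text{ for every }k\Bigr\}
\]
has measure at least $1-\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\beta=\delta^4/16$. Let $B'$ be the set of points at which some $[t]$ with $t\in U_3\cup U_4$ fails. It is contained in the union of a fixed finite number of translates of $B$. So we can choose $\varepsilon\leq\beta/2$ such that $\mu(B)<\varepsilon$ implies $\mu(B')\leq\beta/4$.

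We show by induction that $P_\gamma$ fails on a set of measure at most $\beta$. Assume this for $\gamma$. The set $D$ on which $sP_\gamma$ fails then has measure at most $2\beta\leq1/4$. The branch $t$ of $P_{s\gamma}$ works at $b$ provided that $[t]$ works at both $b$ and $s\gamma b$, and $tb\notin D$. Thus if $P_{s\gamma}$ fails at $b$, then
\[
 b\in B',\quad\text{or}\quad s\gamma b\in B',\quad\text{or}\quad\Pr_{t\in V}[tb\in D]\geq1/2.
\]
By~\eqref{eq:cheb} with $k\geq3$ and $\eta=1/4$, the last event has measure at most $\mu(D)/4\leq\beta/2$. The total is at most $\beta$, and (1) follows.

For (2), put $e_k(b)=\Pr_{u\in U_k}[Q_{k,u}\text{ fails at }b]$, so that $e_0=0$. For $t\in U_{k+1}$, let
\begin{align*}
 Z_k&=\Bigl\{b:\Pr_{u\in U_k}[P_u\text{ fails at }b]>\delta\Bigr\},\\
 W_{k,t}&=\Bigl\{b:\Pr_{u\in U_k}[P_t\text{ fails at }ub]>\delta\Bigr\}.
\end{align*}
Markov's inequality gives $\mu(Z_k)\leq\beta/\delta\leq\delta/4$, and~\eqref{eq:cheb} with $\eta=\delta/2$ gives $\mu(W_{k,t})\leq4\cdot4^{-k}\beta/\delta^2$.

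The branch $u$ of $Q_{k+1,t}$ works at $b$ exactly when $Q_{k,u}$ works at $b$, $P_t$ works at $ub$, and $P_u$ works at $tb$. So if $e_k(b)\leq\delta$, $b\notin W_{k,t}$ and $tb\notin Z_k$, then the proportion of failing branches is at most $3\delta<1/2$. Hence $e_k(b)\leq\delta$ implies
\[
 e_{k+1}(b)\leq\Pr_{t\in U_{k+1}}[b\in W_{k,t}]+\Pr_{t\in U_{k+1}}[tb\in Z_k].
\]
By Markov's inequality, the first term exceeds $\delta/2$ on a set of measure at most $8\cdot4^{-k}\beta/\delta^3$. By~\eqref{eq:cheb} with $\eta=\delta/4$, the second does so on a set of measure at most $4\cdot4^{-k}\beta/\delta^3$. Summing over $k$ gives $\mu(K\setminus X)\leq16\beta/\delta^3=\delta$.
\end{proof}

We shall run these networks in two settings. A \emph{target} is a triple $(Y,F,\cS)$ of one of the following kinds:
\begin{enumerate}[label=(\alph*)]
\item $F=E^Y_G$ for a Borel action of a countable group, and $\cS(y)$ is as in the introduction;
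\item $Y=2^\omega$, $F$ is $\equiv_{\cJ}$ for an ideal $\cJ$, and $\cS(y)=\cJ[y]$.
\end{enumerate}
In both cases $\cS(y)$ is an ideal, the relation $v\in\cS(y)$ is Borel, and $\cS(y)$ depends only on the $F$-class of $y$. For (a), note that tuples can be concatenated and that $\Stab(hy;\bar g)\leq_T\Stab(y;\bar g,h)$.

By an \emph{operator} we mean an enumeration operator taking partial functions from $\omega$ to $2$ to partial functions from $\omega$ to $2$. Operators are monotone and have finite use. A Turing functional is an operator, if it is made to diverge on a query outside the domain of its oracle. For partial functions $h_i$, let $\maj_ih_i$ take the value $j$ at $n$ when more than half of the $h_i$ do. Operators are effectively closed under composition and under $\maj$.

\begin{lemma}\label{lem:evaluate}
Let $(Y,F,\cS)$ be a target, let $f\colon K\to Y$ be Borel with $f(\gamma b)\mathrel Ff(b)$ for all $\gamma$ and $b$, and let $\varepsilon>0$. There is a Borel set $B$ with $\mu(B)<\varepsilon$ for which the following hold.
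\begin{enumerate}
\item For each $b$, some member of $\cS(f(b))$ enumerates a set $T_b$ of pairs of networks such that, whenever $P$ and $P'$ both work at $b$,
\[
 (P,P')\in T_b\quad\Longleftrightarrow\quad f(|P|b)\neq f(|P'|b).
\]
\item In case \textup{(b)}, there are $p\in\cJ$, $m\in\omega$ and operators $\Phi_{P,q}$ for $q\in K_{\leq m}$, uniformly computable relative to $p$, such that
\[
 \Phi_{P,b\restr m}(f(b))=f(|P|b)\quad\text{whenever $P$ works at $b$}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For each $s\in\Sigma$, choose in a Borel way an \emph{instruction} $\alpha_s(b)$ which produces $f(sb)$ from $f(b)$. In case (a) it is an element of $G$. In case (b) it is a Turing functional together with a parameter from $\cJ$. There are only countably many instructions. So there are $m$ and functions $a_s$ on $K_{\leq m}$ such that
\[
 B=\{b:\alpha_s(b)\neq a_s(b\restr m)\text{ for some }s\in\Sigma\}
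\]
has measure less than $\varepsilon$. The functions $a_s$ and the action of $\Sigma$ on $K_{\leq m}$ are given by finite tables, so they can be used without an oracle for $z$.

In case (b), let $p$ be the join of the finitely many parameters in these tables. Let the empty network give the identity operator, let $\Phi_{s,q}$ be the instruction $a_s(q)$, and put
\[
 \Phi_{P'P,q}=\Phi_{P',|P|q}\circ\Phi_{P,q},\qquad\Phi_{\maj_iP_i,q}=\maj_i\Phi_{P_i,q}.
\]
Then (2) follows by induction on $P$. For (1), let $T_b$ consist of the pairs $(P,P')$ for which $\Phi_{P,b\restr m}(f(b))$ and $\Phi_{P',b\restr m}(f(b))$ take different values at some common argument.

In case (a), let $\bar g$ list the values of all the $a_s$, and put $y=f(b)$. With oracle $\Stab(y;\bar g)$ we can decide whether $vy=v'y$, for words $v,v'$ in $\bar g$. Define maps $\Phi_{P,q}$ on such words by $\Phi_{s,q}(v)=a_s(q)v$, treating the empty network and products as before. For $\maj_iP_i$, compute the words $v_i=\Phi_{P_i,q}(v)$ and return the first $v_j$ such that $v_jy=v_iy$ for more than half of the $i$. Return $v_1$ if there is none. These maps are uniformly computable from the oracle. By induction, if $P$ works at $b'$ and $vy=f(b')$, then $\Phi_{P,b'\restr m}(v)y=f(|P|b')$. So we may let $T_b$ consist of the pairs with $\Phi_{P,b\restr m}(1)y\neq\Phi_{P',b\restr m}(1)y$.
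\end{proof}

\begin{proposition}\label{prop:decode}
Let $f$ be as in Lemma~\ref{lem:evaluate}, and suppose that all its fibers are null. Then for almost every $b$, some member of $\cS(f(b))$ enumerates $\{i:z(i)=1\}$.
\end{proposition}

\begin{proof}
Fix $0<\delta\leq1/20$. Take $\varepsilon$ from Proposition~\ref{prop:tolerance}, then $B$ from Lemma~\ref{lem:evaluate}, and let $X$ be the resulting set. Since $\delta$ is arbitrary, it suffices to treat almost every $b\in X$.

Let $(\gamma_k)$ be a computable enumeration of $\Gamma_0$ in which each element appears infinitely often, and let $d$ be as in Lemma~\ref{lem:coding}. By~\eqref{eq:BC}, for almost every $b\in X$ there is $k_0$ such that, for all $k\geq k_0$,
\begin{gather*}
 \Pr_{t\in U_k}[P_{\gamma_k}\text{ fails at }tb]\leq2\delta,\\
 \Bigl|\Pr_{t\in U_k}[f(\gamma_ktb)\neq f(tb)]-d(\gamma_k)\Bigr|\leq\delta.
\end{gather*}
For such $k$, both $Q_{k,t}$ and $P_{\gamma_k}Q_{k,t}$ work at $b$ for all but a proportion $3\delta$ of the $t\in U_k$. Hence
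\[
 \theta_k=\Pr_{t\in U_k}\bigl[(P_{\gamma_k}Q_{k,t},\,Q_{k,t})\in T_b\bigr]
\]
is within $4\delta\leq1/5$ of $d(\gamma_k)$. By Lemma~\ref{lem:coding}, $z(i)=1$ if and only if there is $k\geq k_0$ with $\gamma_k\in H_i$ and $\theta_k>1/2$. This condition is c.e.\ in any real which enumerates $T_b$.
\end{proof}

\section{Homomorphisms into countable Borel equivalence relations}

We prove Theorem~\ref{thm:main} for an arbitrary ideal and for both kinds of target.

\begin{theorem}\label{thm:general}
Let $\cI$ be an ideal, let $(Y,F,\cS)$ be a target, and let $f$ be a nontrivial Borel homomorphism from $\equiv_{\cI}$ to $F$. Then $\cI[x]\subseteq\cS(f(x))$ for almost every $x$.
\end{theorem}

\begin{proof}
Fix $p\in\cI$. By Lemma~\ref{lem:sections}, for almost every $a$ the map $f_a(b)=f(a\oplus b)$ has null fibers. Fix such an $a$, and regard $f_a$ as a map on $K$. Let $z$ be the join of $a\oplus p$ with its complement. The $z$-action is computable from $a\oplus p$, so
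\[
 a\oplus\gamma b\equiv_{\cI}a\oplus b,\qquad\text{and hence}\qquad f_a(\gamma b)\mathrel Ff_a(b).
\]
A real which enumerates $\{i:z(i)=1\}$ computes $a\oplus p$. So Proposition~\ref{prop:decode} gives $a\oplus p\in\cS(f(a\oplus b))$ for almost every $b$.

By Fubini's theorem this holds for almost every pair $(a,b)$. Since $f(a\oplus b)\mathrel Ff(b\oplus a)$, exchanging the coordinates shows that also $b\in\cS(f(a\oplus b))$ for almost every pair. Thus $x\oplus p\in\cS(f(x))$ for almost every $x$. As $\cI$ is countable, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $f$ is nontrivial. By Lemmas~\ref{lem:reading} and~\ref{lem:extend}, it extends to a Borel homomorphism on $\equiv_{\R^M}$, which is again nontrivial. Apply Theorem~\ref{thm:general}, and recall that $\R^M[x]=\R^{M[x]}$ for $x\in A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
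For (1), write $F=E^Y_G$. A nontrivial homomorphism $f$ satisfies $x\in\cS(f(x))$ on a conull subset of $A$. It is countable-to-one there, because each $\cS(y)$ is countable. Conversely, a weak Borel reduction defined on a conull subset of $A$ extends to $A$ by Lemma~\ref{lem:extend}, and it is nontrivial because $\mu$ has no atoms.

For (2), compose with the given reduction, so that $F=E^Y_G$ for an action with countably many stabilizers. The ideal $\cS(y)$ depends only on the stabilizer of $y$. So $\bigcup_y\cS(y)$ is countable, and cannot contain almost every $x\in A$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $\mathbb P\in M$, and let $\mathbb A$ be its Boolean completion in $M$. By a theorem of Vop\v{e}nka and H\'ajek, $\equiv^{\mathbb P}_M$ is Borel isomorphic to the orbit relation of the group of automorphisms of $\mathbb A$ lying in $M$, acting on the generic filters $H\subseteq\mathbb A$; see~\cite[Lemma~2.7 and Theorem~2.16]{Smythe}. A finite tuple $\bar g$ of these automorphisms belongs to $M$, so $\Stab(H;\bar g)\in M[H]$. Thus
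\[
 \cS(H)\subseteq\R^{M[H]}
\]
for this action. For $\mathbb P=\B$ and the identity homomorphism, the inclusion in Theorem~\ref{thm:main} is therefore an equality.
\end{remark}

\begin{corollary}\label{cor:universal}
There is a countable Borel equivalence relation which is not weakly Borel reducible to $\equiv^{\mathbb P}_M$ for any $\mathbb P\in M$. In particular, $\EBM$ is not universal.
\end{corollary}

\begin{proof}
Let $v$ code a well-ordering whose type is the height of $M$, and let $\cI$ be the ideal of reals computable from $v$. No generic extension of $M$ contains $v$. By Theorem~\ref{thm:general} and Remark~\ref{rem:sharp}, every Borel homomorphism from $\equiv_{\cI}$ to $\equiv^{\mathbb P}_M$ is trivial, and so is not countable-to-one.
\end{proof}

\section{Homomorphisms into Turing equivalence}

Theorem~\ref{thm:general} bounds a nontrivial homomorphism from below. We now identify it exactly.

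\begin{theorem}\label{thm:classify}
Let $\cJ$ be an ideal, and let $f$ be a nontrivial Borel homomorphism from $\equiv_T$ to $\equiv_{\cJ}$. There is $\xi\in[0,1]^\omega$ such that $f(x)\equiv_{\cJ}x\vee\xi$ for almost every $x$.
\end{theorem}

Fix $\cJ$ and $f$. Regard $f$ as a map on $K$, and use the $z$-action for $z$ identically zero. This action is computable, so Lemma~\ref{lem:evaluate} applies. For a given $\delta\leq1/20$, Proposition~\ref{prop:tolerance} and Lemma~\ref{lem:evaluate} supply a set $X$, a parameter $p\in\cJ$, a number $m$ and operators $\Phi_{P,q}$. By Theorem~\ref{thm:general},
\begin{equation}\label{eq:increasing}
 b\in\cJ[f(b)]\quad\text{for almost every }b.
\end{equation}

Let $\Omega=K\times2^\omega$, let $\hat f(b)=(b,f(b))$, and let $\nu$ be the image of $\mu$ under $\hat f$. Let $\cC=\{C_k:k\in\omega\}$ be the algebra of clopen subsets of $\Omega$, enumerated effectively and without repetition. A \emph{$\delta$-sketch} is a function $\rho\colon\cC\to[0,1]$ such that
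\[
 |\rho(C)-\nu(C)|\leq\delta\quad\text{for all }C\in\cC.
\]
A sketch with rational values is called \emph{rational}, and is identified with a real coding it.

\begin{lemma}\label{lem:sketch}
For every $\eta>0$ and almost every $b$, the ideal $\cJ[f(b)]$ contains a rational $\eta$-sketch.
\end{lemma}

\begin{proof}
Take a rational $\delta\leq\min(\eta/3,1/20)$. As $\delta$ can be arbitrarily small, it suffices to treat almost every $b\in X$. By~\eqref{eq:increasing} we may use $b\oplus f(b)\oplus p$ as an oracle.

Given $k$, find $L$ such that membership in $C_k$ depends on the second coordinate only through its first $L$ bits. Compute the partial functions $y_t=\Phi_{Q_{k,t},b\restr m}(f(b))$ for $t\in U_k$ in parallel, until at least a proportion $1-\delta$ of them have produced their first $L$ bits. This happens because $b\in X$. Let $\rho(C_k)$ be the proportion of $t\in U_k$ for which those bits have been produced and place $(tb,y_t)$ in $C_k$.

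At most a proportion $\delta$ of the computations are unfinished, and $y_t=f(tb)$ for all but a proportion $\delta$ of the $t$. So $\rho(C_k)$ is within $2\delta$ of $\Pr_{t\in U_k}[\hat f(tb)\in C_k]$. By~\eqref{eq:BC}, for almost every $b$ the latter is within $\delta$ of $\nu(C_k)$ for all large $k$. Changing finitely many values of $\rho$ gives a $3\delta$-sketch.
\end{proof}

\begin{lemma}\label{lem:recover}
If $\rho$ is a rational $1/20$-sketch, then $f(b)\in\cJ[b\oplus\rho]$ for almost every $b$.
\end{lemma}

\begin{proof}
Take $\delta=1/20$, and abbreviate $\Theta_{k,t,b}=\Phi_{\overline{Q_{k,t}},(tb)\restr m}$. If $Q_{k,t}$ works at $b$, then its reverse works at $tb$, and so $\Theta_{k,t,b}(f(tb))=f(b)$.

A \emph{guess} is a locally constant function $g\colon K\to2^{<\omega}$. Put
\[
 C_g=\{(b,y)\in\Omega:g(b)\subseteq y\},\qquad R_{k,g}(b)=\maj_{t\in U_k}\Theta_{k,t,b}(g(tb)).
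\]
Call $g$ \emph{$k$-adequate} if $\rho(C_g)>1-2\delta$ and the set of $b$ for which $R_{k,g}(b)$ is defined at $0,\dots,k-1$ has measure greater than $1/2$. The partial function $R_{k,g}(b)$ depends only on a computably bounded number of coordinates of $b$. So adequacy is c.e.\ in $\rho\oplus p$.

A $k$-adequate guess exists. Indeed, $\maj_t\Theta_{k,t,b}(f(tb))=f(b)$ for $b\in X$. By finite use there is $L$ such that $\maj_t\Theta_{k,t,b}(f(tb)\restr L)$ is defined at $0,\dots,k-1$ for a set of $b$ of measure greater than $3/4$. Any guess $g$ with
\[
 \mu\{b:g(b)\neq f(b)\restr L\}<\min\bigl(\delta,\,1/(4|U_k|)\bigr)
\]
is then $k$-adequate. Hence $\rho\oplus p$ computes a sequence $(g_k)$ with $g_k$ being $k$-adequate.

We have $\nu(C_{g_k})>1-3\delta$. By~\eqref{eq:BC}, for almost every $b$ and all large $k$, the inclusion $g_k(tb)\subseteq f(tb)$ holds for more than a proportion $1-4\delta$ of the $t\in U_k$. If moreover $b\in X$, then by monotonicity $\Theta_{k,t,b}(g_k(tb))\subseteq f(b)$ for more than a proportion $1-5\delta>1/2$ of them. Therefore
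\[
 R_{k,g_k}(b)\subseteq f(b)\quad\text{for almost every $b\in X$ and all large $k$}.
\]
On the other hand, by Fatou's lemma there is a set of $b$ of measure at least $1/2$ for which $R_{k,g_k}(b)$ is defined at $0,\dots,k-1$ for infinitely many $k$. So for a non-null set of $b$ there is $k_0$ with
\[
 f(b)=\bigcup_{k\geq k_0}R_{k,g_k}(b)\leq_Tb\oplus\rho\oplus p.
\]
The set of $b$ with $f(b)\in\cJ[b\oplus\rho]$ is Turing invariant, so it is conull.
\end{proof}

The sketch given by Lemma~\ref{lem:sketch} depends on $b$. It remains to extract from it an object which does not.

\begin{proof}[Proof of Theorem~\ref{thm:classify}]
By the two lemmas and Fubini's theorem,
\[
 f(b)\in\cJ[b\oplus f(b')]\quad\text{for almost every }(b',b).
\]
Choose a Turing functional and a parameter witnessing this in a Borel way, and approximate the choice by a locally constant function on $K\times K$. This gives a new parameter $p\in\cJ$ and a functional $\Psi$ on $\Omega\times K$, computable relative to $p$, such that $\Psi(\hat f(b'),b)=f(b)$ with probability at least $1-10^{-4}$. By Markov's inequality, the set
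\[
 D=\bigl\{b:\nu\{v\in\Omega:\Psi(v,b)=f(b)\}\geq0.99\bigr\}
\]
has measure at least $0.99$.

For $C\in\cC$ and $b\in K$, let $O(C,b)$ be the set of $v\in\Omega$ such that $\Psi(v,b)$ extends a finite string all of whose infinite extensions $y$ satisfy $(b,y)\in C$. The relation $v\in O(C,b)$ is effectively open in $(v,b)$ relative to $p$, uniformly in $C$. For $\rho\colon\cC\to[0,1]$ put
\[
 \rho[C,b]=\sup\{\rho(C'):C'\in\cC,\ C'\subseteq O(C,b)\}.
\]
This quantity is $1$-Lipschitz in $\rho$ for the supremum norm, and $\nu[C,b]=\nu(O(C,b))$. For $b\in D$, the latter is at least $0.99$ if $\hat f(b)\in C$ and at most $0.01$ otherwise. So for every $1/4$-sketch $\rho$ and every $b\in D$,
\begin{equation}\label{eq:threshold}
 \rho[C,b]>2/3\ \text{ if }\hat f(b)\in C,\qquad\rho[C,b]<1/3\ \text{ if }\hat f(b)\notin C.
\end{equation}

Let $\chi(r)=\min(1,\max(0,3r-1))$, and define
\[
 (T\rho)(C)=\int_K\chi(\rho[C,b])\,d\mu(b).
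\]
By compactness, the set $\{b:C'\subseteq O(C,b)\}$ is effectively open relative to $p$, uniformly in $C'$ and $C$. The integrand is therefore lower semicontinuous. Moreover, writing
\[
 L(\rho)=\{(C,r)\in\cC\times\Q:r<\rho(C)\},
\]
we can enumerate $L(T\rho)$ uniformly from $p$ and any enumeration of $L(\rho)$.

If $\rho$ is a $1/4$-sketch, then by~\eqref{eq:threshold} the integrand agrees on $D$ with the indicator of $\hat f^{-1}(C)$. It follows that $T\rho$ is a $0.01$-sketch, and that
\[
 \|T\rho-T\rho'\|_\infty\leq3\mu(K\setminus D)\|\rho-\rho'\|_\infty\leq0.03\,\|\rho-\rho'\|_\infty
\]
for any two $1/4$-sketches. The $1/4$-sketches form a complete metric space, so $T$ has a unique fixed point $\rho^*$ among them. It is a $0.01$-sketch, and $\|T^n\rho-\rho^*\|_\infty\leq2^{-n}$ for every $1/4$-sketch $\rho$. Let $Z$ be the join of $L(\rho^*)$, $p$ and the complement of $p$. It has the following two properties.
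\begin{enumerate}[label=(\roman*)]
\item If $\rho$ is a rational $1/4$-sketch, then $\rho\oplus p$ enumerates $Z$. Indeed, $r<\rho^*(C)$ if and only if $r+2^{-n}<(T^n\rho)(C)$ for some $n$.
\item If $b\in D$, then every real which computes $b$ and enumerates $Z$ computes $f(b)$. Indeed, by~\eqref{eq:threshold}, $\hat f(b)\in C$ if and only if $\rho^*[C,b]>1/2$, and such a real enumerates the $C$ with this property.
\end{enumerate}

We check the hypothesis of Theorem~\ref{thm:AIMS}. Code functions $\rho\colon\cC\to\{0,\frac1{15},\dots,1\}$ as reals, using four bits for each value. Let $\mathcal P$ be the set of reals $\rho\oplus p$ such that
\[
 \rho^*(C)-\tfrac1{10}\leq\rho(C)\leq1-\rho^*(\Omega\setminus C)+\tfrac1{10}\qquad\text{for all }C\in\cC.
\]
A violation of one of these inequalities, or a disagreement with $p$, is witnessed by a finite string and a single element of $Z$. So $\mathcal P$ has the required form. Rounding $\nu$ to the nearest multiple of $1/15$ gives a member of $\mathcal P$. Every $\rho$ satisfying the inequalities is a $0.11$-sketch, so all members of $\mathcal P$ enumerate $Z$ by (i). Let $\xi$ be given by Theorem~\ref{thm:AIMS}.

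By Lemma~\ref{lem:sketch}, (i) and~\eqref{eq:increasing}, for almost every $b$ the ideal $\cJ[f(b)]$ contains $b$ and a name for $\xi$, and hence contains $b\vee\xi$. By (ii), $f(b)\leq_Tb\vee\xi$ for $b\in D$. The set of $b$ with $f(b)\in\cJ[b\vee\xi]$ is Turing invariant up to a countable set, so it is conull. Thus $f(b)\equiv_{\cJ}b\vee\xi$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turing}]
Let $\cI$ be the ideal of computable reals in the first case and $\R^M$ in the second. Extend $f$ to a homomorphism on $\equiv_{\cI}$ by Lemma~\ref{lem:extend}, and take $\xi$ from Theorem~\ref{thm:classify}. Let $v\in\cI$, and let $y$ be a name for $\xi$. By Theorem~\ref{thm:general}, $v\leq_Tf(x)\leq_Tx\oplus y$ for almost every $x$. So $v\leq_Ty$ by Theorem~\ref{thm:DMSS}, and $\xi$ computes every member of $\cI$.

Conversely, if $\xi$ computes every member of $\cI$, then $x\mapsto x\vee\xi$ is a homomorphism from $\equiv_{\cI}$ to $\equiv_T$ off a countable invariant set. Making it constant on that set gives a nontrivial Borel homomorphism.

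For uniqueness, suppose that $x\vee\xi\leq_Tx\vee\zeta$ on a non-null set, and let $y$ be a name for $\zeta$. Then $x\oplus y$ computes a name for $\xi$ for a non-null set of $x$. By Theorem~\ref{thm:DMSS}, so does $y$.
\end{proof}

\begin{remark}
Miller~\cite{Miller} showed that some points of $[0,1]^\omega$ have no name of least Turing degree. By uniqueness, the corresponding homomorphisms are not almost everywhere equivalent to $x\mapsto x\oplus c$ for any real $c$. So the continuous degrees cannot be replaced by the Turing degrees in Theorem~\ref{thm:turing}.
\end{remark}

\begin{remark}
Let $f$ be any Turing-invariant Borel map and let $z$ be a real. Applied to the ideal generated by $z$, Theorem~\ref{thm:general} shows that either the degree of $f(z\oplus x)$ is constant almost everywhere, or $f(z\oplus x)\geq_Tz\oplus x$ almost everywhere. For countable-to-one $f$ the first alternative is impossible, and we recover~\cite[Lemma~3.1]{Steifer}. This does not prove Martin's conjecture, since it gives no information about maps for which the first alternative holds for a cone of $z$.
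\end{remark}

\section{Changing the ground model}

We conclude by comparing the relations obtained over different models.

\begin{proof}[Proof of Theorem~\ref{thm:models}]
Let $f$ be a nontrivial Borel homomorphism from $\EBM\restr A$ to $\EBN$. By Lemmas~\ref{lem:reading} and~\ref{lem:extend}, it extends to a nontrivial Borel homomorphism from $\equiv_{\R^M}$ to $\equiv_{\R^N}$. Take $\xi$ from Theorem~\ref{thm:classify} with $\cJ=\R^N$, and put
\[
 c=\{(n,r)\in\omega\times\Q:r<\xi_n\}.
\]
For almost every $x\in A$, the model $N[f(x)]$ contains $x$ and a name for $\xi$, and so contains $c$. Fixing one such $x$ and applying Theorem~\ref{thm:KL} shows that $N'=N[c]$ belongs to $\mathcal E(N)$. Almost every $x\in A$ is random over $N'$ and satisfies $f(x)\in\R^N[x\vee\xi]\subseteq N'[x]$. Hence
\begin{equation}\label{eq:models}
 N[f(x)]=N'[x]
\end{equation}
on a conull Borel subset $A'$ of $A\cap\Rand(N')$. By Theorem~\ref{thm:general}, every real of $M$ lies in $\R^{N'}[x]$ for almost every $x\in A'$. So $\R^M\subseteq N'$ by Theorem~\ref{thm:DMSS}.

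Conversely, let $N'\in\mathcal E(N)$. Define $h$ on $\Rand(N')$ by $h(x)=x$ if $N'=N$, and by $h(x)=r\oplus x$ if $N'=N[r]$. Then $h(x)\in\Rand(N)$ and $N[h(x)]=N'[x]$; see~\cite[Lemma~2.1]{Chen}. So $h$ is an injective Borel reduction of $E^{\B}_{N'}$ to $\EBN$. If $\R^M\subseteq N'$, then $\Rand(N')\subseteq\Rand(M)$, and $h$ is a homomorphism on $\EBM\restr\Rand(N')$. Extending it by Lemma~\ref{lem:extend} completes the proof of (1). If $\R^M=\R^{N'}$, then $\EBM=E^{\B}_{N'}$, which proves one direction of (2).

For the other direction, let $f$ be a Borel reduction of $\EBM\restr A$ to $\EBN$. It is nontrivial, so we obtain $N'$ and $A'$ as above. Let $v$ be a real of $N'$, and write $+$ for addition modulo $2$. The finite modifications of the members of $A'+v$ form a conull set. So there is a finite modification $v'$ of $v$ such that $A'\cap(A'+v')$ is not null. For $x$ in this intersection we have $N'[x]=N'[x+v']$, and hence $f(x)\mathrel{\EBN}f(x+v')$ by~\eqref{eq:models}. As $f$ is a reduction, $M[x]=M[x+v']$, and so $v\in M[x]$. By Lemma~\ref{lem:reading} and Theorem~\ref{thm:DMSS}, $v\in M$. Thus $\R^M=\R^{N'}$.

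Finally, (2) shows that a Borel reduction of $\EBM$ to $\EBN$ forces $\R^N\subseteq\R^M$. So bireducibility gives $\R^M=\R^N$, and in that case the two relations are equal.
\end{proof}

\begin{remark}
Take a perfect set of reals which are pairwise mutually Cohen generic over $M$. Random forcing adds no Cohen reals. So for distinct members $c,c'$ of this set, no model in $\mathcal E(M[c'])$ contains $c$, and $E^{\B}_{M[c]}$ is $E^{\B}_{M[c']}$-ergodic. Thus the Cohen extensions of a single model already give continuum many pairwise incomparable relations.
\end{remark}

\end{document}
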